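# The homogeneous Laplacian flow: immortality, torsion decay and convergence to solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret proved that the Laplacian flow of left-invariant closed $G_2$-structures on almost abelian Lie groups is immortal, with torsion decreasing to zero. We prove immortality and monotonicity on every unimodular homogeneous space. On unimodular solvable groups we obtain universal $1/t$ decay, with exactly one exceptional group, on which the flow converges to a steady soliton. On every non-abelian nilpotent group we show that every rescaled solution converges to an expanding soliton. This determines which nilpotent groups carry closed Laplacian solitons.

## 1. Introduction

A closed $G_2$-structure $\varphi$ has a torsion 2-form $\tau$, determined by $d{*\varphi}=\tau\wedge\varphi$. The Laplacian flow is $\partial_t\varphi=\Delta\varphi=d\tau$. A *soliton* satisfies $d\tau=c\varphi+\mathcal L_X\varphi$ with $X$ complete, and is expanding if $c>0$. The structure is *extremally Ricci-pinched* (ERP) if $6\,d\tau=|\tau|^2\varphi+*(\tau\wedge\tau)$.

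All $G_2$-structures below are closed. On Lie groups they are left-invariant, and the groups are simply connected. On a homogeneous space, "the solution" means the invariant one.

### Previous results

* Lauret [L1] proved that solutions on almost abelian groups are immortal, with torsion decreasing to zero. Immortality is also known for special initial data, including structures inducing nilsolitons [FFM], certain products [FR1] and ERP structures [FR2].
* Homogeneous finite-time singularities exist [L2]. For compact solutions it is open whether the torsion must blow up at a singularity [LW, HY].
* Let $\mathfrak g_J=\mathbb R^3\ltimes\mathbb R^4$, where $\mathbb R^3$ acts by the traceless diagonal matrices. It carries an ERP steady soliton [L2]. Up to isomorphism and scaling, this is the only non-flat ERP structure on a unimodular Lie algebra ([FR2], [LN, Prop. 3.1]).
* Exactly twelve nilpotent Lie algebras $\mathfrak n_1=\mathbb R^7,\mathfrak n_2,\dots,\mathfrak n_{12}$ admit closed $G_2$-structures [CF]. Nicolini [N] found solitons on the first seven. Existence on the other five was posed as an open problem in [N] and [L3, §2.1]. Fino, Raffero and Salvatore [FRS, §5] made progress on it. To my knowledge, the soliton on $\mathfrak n_{12}$ and the absence of semi-algebraic solitons on $\mathfrak n_9$ are due to them, and I do not claim these two facts.

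### New results

Call a homogeneous $G_2$-structure *unimodular* if a unimodular Lie group acts transitively by automorphisms.

**Theorem A.** *Let $\varphi(t)$, $0\le t<T$, be a maximal homogeneous solution.*

1. *If $T<\infty$, then $|\tau|^2\ge c/(T-t)$ for a universal $c>0$.*
2. *If $\varphi(0)$ is unimodular, then $T=\infty$. Moreover, $|\tau|$ strictly decreases unless $\varphi(0)$ is torsion-free or ERP.*

In particular, the flow is immortal on every compact locally homogeneous manifold. Indeed, the automorphism group of the universal cover contains a cocompact lattice, so it is unimodular.

We say that $G_2$-structures on Lie algebras *converge* if the structure constants converge in suitable frames in which the 3-forms are standard. This implies smooth pointed convergence of the groups [L1, §3.3].

**Theorem B.** *Consider any solution on a unimodular solvable Lie algebra $\mathfrak g$.*

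1. *If $\mathfrak g\not\cong\mathfrak g_J$, then $|\tau|^2\le 96/t$ and $|\mathrm{Rm}|\le C/t$ for a universal $C$.*
2. *If $\mathfrak g\cong\mathfrak g_J$, then $\varphi(t)$ converges, without rescaling, to a non-flat ERP structure on $\mathfrak g_J$.*

**Theorem C.** *For every solution on a non-abelian nilpotent Lie algebra, $t^{-3/2}\varphi(t)$ converges as $t\to\infty$ to a non-flat expanding soliton on a nilpotent Lie algebra. No subsequence is needed. In the last five cases the limit is as follows.*

| initial algebra | $\mathfrak n_8$ | $\mathfrak n_9$ | $\mathfrak n_{10}$ | $\mathfrak n_{11}$ | $\mathfrak n_{12}$ |
|---|---|---|---|---|---|
| limit algebra | $\mathfrak n_8$ | $\mathfrak n_8$ | $\mathfrak n_{12}$ | $\mathfrak n_{11}$ | $\mathfrak n_{12}$ |
| $\lim t\lvert\tau\rvert^2$ | $9/5$ | $9/5$ | $3/2$ | $3/2$ | $3/2$ |

**Corollary D.** *The algebra $\mathfrak n_i$ admits a closed Laplacian soliton if and only if $i\ne9,10$.*

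Theorem A(2) follows quickly from an identity of Bryant; the main work lies in Theorems B and C. Ricci flow analogues of A(1) and C are in [BLS] and [BL]. I do not prove convergence of rescaled solutions on non-nilpotent groups.

## 2. Proof of Theorem A

Put $f=|\tau|^2$, and regard $\tau$ also as a skew endomorphism. By [B] and [L1, Prop. 2.2],
$$R=-\tfrac12f,\qquad \operatorname{tr}\tau^2=-2f,\qquad \operatorname{tr}\tau^4=f^2,$$
$$d\tau=S\cdot\varphi,\qquad \partial_tg=2S,\qquad S=-\mathrm{Ric}-\tfrac16fI-\tfrac12\tau^2 .$$
Here $S$ acts on forms as a derivation. Scalar invariants are constant in space, so the variation formula for $R$ gives
$$f'=-4|\mathrm{Ric}|^2+\tfrac13f^2-2\operatorname{tr}(\mathrm{Ric}\,\tau^2)+2\operatorname{div}\operatorname{div}\tau^2. \tag{1}$$

**(1)** Let $X$ be an invariant vector field. Its time-$r$ flow multiplies volume by $e^{r\operatorname{div}X}$ and moves points by at most $|r||X|$. Bishop's volume bound therefore gives
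$$|\operatorname{div}X|\le|X|\,(6|\mathrm{Ric}|)^{1/2}.$$

Take $X=\operatorname{div}\tau^2$. Since $d^*\tau=0$ and $df=0$, we have $X_k=\frac12\tau_{ij}(d\tau)_{ijk}$. Also $f\le C|\mathrm{Ric}|$, so $|d\tau|\le C|\mathrm{Ric}|$. The last term of (1) is thus at most $Cf^{1/2}|\mathrm{Ric}|^{3/2}$. Young's inequality gives
$$f'\le-2|\mathrm{Ric}|^2+C_0f^2. \tag{2}$$

Suppose that $T<\infty$ and $f(t_0)<1/(C_0(T-t_0))$ for some $t_0$. By (2), $f$ is bounded and $\int_0^T|\mathrm{Ric}|^2dt<\infty$. Hence $\int_0^T|S|\,dt<\infty$.

Write $\varphi(t)=h(t)^*\varphi(0)$ with $h'=hS$. Then $|h'h^{-1}|_{g(0)}=|S|_{g(t)}$ is integrable, so $h(t)$ converges in $GL_7(\mathbb R)$. The solution extends past $T$, a contradiction.

**(2)** In the unimodular case, invariant vector fields are divergence-free and invariant 6-forms are closed. Apply the derivation $S$ to $\varphi\wedge\tau\wedge\tau=-f\,\mathrm{vol}$ and use $\tau\wedge\varphi=-{*\tau}$. This gives the identity behind [B, Cor. 3]:
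$$0=\tfrac13d(\tau\wedge\tau\wedge\tau)=\big(-f\operatorname{tr}S-2\operatorname{tr}(S\tau^2)\big)\mathrm{vol}=2\operatorname{tr}(\mathrm{Ric}\,\tau^2)\,\mathrm{vol}.$$
Therefore (1) becomes
$$f'=\tfrac13f^2-4|\mathrm{Ric}|^2=-4\big|\mathrm{Ric}+\tfrac16fI+\tfrac13\tau^2\big|^2. \tag{3}$$
So $f$ is non-increasing, and $T=\infty$ by part (1). Being analytic in $t$, $f$ is strictly decreasing or constant. If it is constant, then $S=-\frac16\tau^2$, which is the ERP equation. ∎

## 3. Proof of Theorem B

Let $\mathfrak n$ be the nilradical and $m=\dim\mathfrak n$. The weights of $\mathfrak g$ on $\mathfrak n/[\mathfrak n,\mathfrak n]$ have common kernel $\mathfrak n$. Thus $7-m\le\dim\mathfrak n/[\mathfrak n,\mathfrak n]$, and $m\ge4$.

### The case $m\ge5$

We use a standard moment-map estimate (compare [L3, §3]). Let $\mathfrak g=I_0\supset I_1=\mathfrak n\supset I_2\supset\cdots$ be ideals, eventually zero, with $[I_i,I_j]\subset I_{i+j}$. Let $D$ equal $j$ on $I_j\cap I_{j+1}^\perp$.

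The Killing form vanishes on $\mathfrak n$. So, in an orthonormal eigenbasis of $D$ with eigenvalues $d_i$ and structure constants $c_{ij}^k$,
$$\operatorname{tr}(\mathrm{Ric}\,D)=\tfrac14\sum_{i,j,k}(d_k-d_i-d_j)(c_{ij}^k)^2\ge0 .$$
Hence $0\ge R\ge\operatorname{tr}\big(\mathrm{Ric}(I-cD)\big)$ for $c\ge0$. Cauchy–Schwarz and optimisation in $c$ give
$$R^2\le(7-\gamma)|\mathrm{Ric}|^2,\qquad \gamma=(\operatorname{tr}D)^2/\operatorname{tr}D^2 .$$

We claim that $\gamma\ge45/11$ can be arranged. Suppose $\mathfrak n$ is $\ell$-step, and use its lower central series. Each of $1,\dots,\ell$ occurs as an eigenvalue, so on $\mathfrak n$ we have $\sum(d_i-1)(\ell-d_i)\ge\binom\ell3$. Consequently
$$\gamma\ge\frac{4\big(m\ell+\binom\ell3\big)}{(\ell+1)^2}.$$
This is at least $40/9$ if $m\ge6$, or if $m=5$ and $\ell\le2$.

There remain five 5-dimensional algebras. We list them by $(de^1,\dots,de^5)$, writing $ij$ for $e^i\wedge e^j$, with $\epsilon\in\{0,1\}$.

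| $\mathfrak n$ | weights | $\gamma$ |
|---|---|---|
| $(0,0,0,12,14+\epsilon\,23)$ | $1,1,2,2,3$ | $81/19$ |
| $(0,0,12,13,23)$ | $1,1,2,3,3$ | $25/6$ |
| $(0,0,12,13,14+\epsilon\,23)$ | $1,2,3,4,5$ | $45/11$ |

These filtrations are characteristic, so they consist of ideals of $\mathfrak g$. To see this, put $\mathfrak c=[\mathfrak n,[\mathfrak n,\mathfrak n]]$. In the first row $I_2=\{X:[X,\mathfrak n]\subset\mathfrak c\}$. In the last row $I_2$ is the centraliser of $\mathfrak c$. All other terms belong to the lower central series.

We may assume $f>0$. Now (3) gives
$$(1/f)'=\frac{|\mathrm{Ric}|^2}{R^2}-\frac13\ge\frac{11}{32}-\frac13=\frac1{96}, \tag{4}$$
so $f\le96/t$.

For the curvature bound we use two known results.

* Homogeneous metrics satisfy $|\mathrm{Rm}|\le C|\mathrm{Ric}|$, with $C$ depending only on the dimension [BLS].
* The quantity $\Theta=(|\mathrm{Rm}|^2+|\nabla\mathsf T|^2)^{1/2}$, where $\mathsf T=-\tau/2$, satisfies the pointwise inequalities $\Theta\le C|\mathrm{Rm}|$ and $(\partial_t-\Delta)\Theta^2\le C\Theta^3$ [LW, §§2–4].

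By homogeneity $\Theta'\le C\Theta^2$, so $\Theta(r)\ge(\Theta(t)^{-1}+C(t-r))^{-1}$ for $r\le t$. Together with (3) and $f\le96/t$, this yields
$$\frac{t\,\Theta(t)^2}{2+Ct\,\Theta(t)}\le\int_{t/2}^t\Theta^2\le C'\int_{t/2}^t|\mathrm{Ric}|^2\le\frac{C''}t .$$
Thus $t\Theta(t)$ is universally bounded.

### The case $m=4$

If $\mathfrak n$ were non-abelian, it would be $\mathfrak{heis}_3\oplus\mathbb R$. Unimodularity would then impose a relation on the three weights on $\mathfrak n/[\mathfrak n,\mathfrak n]$, which must be independent.

So $\mathfrak n=\mathbb R^4$, and its weights $\lambda_1,\dots,\lambda_4$ satisfy only the relation $\sum\lambda_i=0$. A Cartan subalgebra $\mathfrak a$ is then an abelian complement to $\mathfrak n$.

Zero is not a weight of $\Lambda^2\mathfrak n^*$ or $\Lambda^3\mathfrak n^*$. Hence $d\varphi=0$ implies that $\varphi|_{\mathfrak n}=0$, and that there is $\eta\in\Lambda^2\mathfrak n^*$ with $\iota_X\varphi|_{\mathfrak n}=X\cdot\eta$ for all $X\in\mathfrak a$. Since $\mathfrak n$ is coassociative, the quadratic form $X\mapsto(X\cdot\eta)^2$ is definite. This rules out non-real weights:

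* If $\lambda_1,\lambda_2$ are real and $\lambda_4=\bar\lambda_3$, then on $\ker(\lambda_1+\lambda_2)$ the form is $\operatorname{Re}\big(c(\lambda_1+\lambda_3)^2\big)$ for some $c\in\mathbb C$. This is not definite.
* If there are two conjugate pairs, then $\mathfrak a$ contains $(i,i)$ and $(i,-i)$ acting on $\mathbb C^2$. One sends $\eta$ to a self-dual form and the other to an anti-self-dual form. Again the quadratic form is not definite.

Thus $\mathfrak g\cong\mathfrak g_J$, which completes part (1).

For part (2), we first bound the torsion from below. Take an orthonormal basis $e_1,e_2,e_3$ of $\mathfrak n^\perp$ with $\varphi(e_1,e_2,e_3)=1$. Write $\mathfrak a=\operatorname{span}(e_i+A_i)$ with $A_i\in\mathfrak n$. The standard expression for $\varphi$ gives
$$\varphi(e_1+A_1,e_2+A_2,e_3+A_3)=1+\beta(A),\qquad 2\beta(A)=\sum|A_i|^2-\Big|\sum e_i\times A_i\Big|^2 .$$

For $v\in\mathfrak n$, the automorphism $e^{\operatorname{ad}v}$ replaces $A$ by $A+\delta v$, where $(\delta v)_i=[v,e_i]$. Inner automorphisms change $\varphi$ by exact forms, and exact forms vanish on $\mathfrak a$. So $\beta(A+\delta v)=\beta(A)$ for all $v$, whence $\beta(\delta v)=0$.

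Since $\delta$ is injective, the map $v\mapsto\sum e_i\times(\delta v)_i$ is therefore invertible on $\mathfrak n$. Choosing $v$ with $\sum e_i\times(A+\delta v)_i=0$ shows that $\beta(A)\ge0$.

Thus the volume element of the quotient metric on $\mathfrak g/\mathfrak n\cong\mathfrak a$ is bounded by the absolute value of $\varphi|_{\mathfrak a}$, which is constant along the flow. The Killing form $\mathcal B$ is positive definite on $\mathfrak g/\mathfrak n$. By the AM–GM inequality, $\operatorname{tr}_{g(t)}\mathcal B$ has a positive lower bound. Now
$$f=-2R=\sum_{i<j,\,k}(c_{ij}^k)^2+\operatorname{tr}_g\mathcal B. \tag{5}$$
Hence $f$ decreases to a positive limit, and the structure constants stay bounded.

Every limit point is unimodular, and $f$ is constant along the solution starting there. It is therefore ERP. The limit set is connected, so the uniqueness result [LN, Prop. 3.1] quoted in §1 gives convergence. ∎

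## 4. Nilpotent algebras: reduction to a polynomial flow

The list of [CF], numbered as in [N], is

$$\begin{aligned}
\mathfrak n_2&=(0,0,0,0,12,13,0),&\mathfrak n_3&=(0,0,0,12,13,23,0),\\
\mathfrak n_4&=(0,0,12,0,0,13+24,15),&\mathfrak n_5&=(0,0,12,0,0,13,14+25),\\
\mathfrak n_6&=(0,0,0,12,13,14,15),&\mathfrak n_7&=(0,0,0,12,13,14+23,15),
\end{aligned}$$
$$\begin{aligned}
\mathfrak n_{8},\mathfrak n_9&=(0,0,12,13,23,15+24,16+34+\epsilon\,25),\quad\epsilon=0,1,\\
\mathfrak n_{10}&=(0,0,12,0,13+24,14,46+34+15+23),\\
\mathfrak n_{11}&=(0,0,12,0,13,24+23,25+34+15+16-3\cdot26),\\
\mathfrak n_{12}&=(0,0,0,12,23,-13,2(26-34-16+25)).
\end{aligned}$$

Here $\mathcal B=0$, so (5) gives $|\mathrm{Ric}|\le Cf$. By (4), $f$ is comparable to $1/t$ for large $t$. Since $(\log\mathrm{vol})'=f/3$, the volume element tends to infinity.

**Lemma 1.** *If $\varphi(t)$ converges up to scaling to a structure on a non-abelian algebra, then $t^{-3/2}\varphi(t)$ converges to an expanding soliton. Moreover, $\lim tf=\lim 3\log\mathrm{vol}/\log t$.*

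*Proof.* By (5), the nilpotent brackets for which the standard 3-form is closed and $f=1$ form a compact set. On its quotient by $G_2$, the normalised flow is autonomous in the time $\int f\,dt$, which tends to infinity. A limit is therefore a fixed point.

The solution starting at this limit moves only by automorphisms and scaling, so it is a soliton. It is expanding by (4). Finally, the scale-invariant quantity $(1/f)'$ has a positive limit, and hence so does $tf$. The formula follows from $(\log\mathrm{vol})'=f/3$. ∎

We now divide by a central direction. Circle reductions of the flow were studied by Fowdar [Fo]. We fix the symplectic form by a gauge choice. This yields a cubic system, as happens for the Type IIA flow [Fe]. Wedge signs are omitted from now on.

Fix a central $Z\ne0$, and put $\mathfrak h=\mathfrak g/\mathbb RZ$ and $\theta=Z^\flat/|Z|^2$. Then
$$\varphi=\theta\omega+\rho,\qquad d\omega=0,\qquad F:=d\theta=-\Lambda d\rho .$$
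Here $\omega,\rho,F$ are forms on $\mathfrak h$, the form $\rho$ is primitive, and $\Lambda:\Lambda^4\mathfrak h^*\to\Lambda^2\mathfrak h^*$ inverts multiplication by $\omega$.

The triple $(d,\omega,\rho)$ determines $(\mathfrak g,\varphi)$ continuously. Multiplying any of its members by a positive constant changes $(\mathfrak g,\varphi)$ only by isomorphism and scaling.

Following Hitchin [H], define an endomorphism $K$ of $\mathfrak h^*$, quadratic in $\rho$, by
$$(K\xi)(V)\,\omega^3=-3\,\xi\,(\iota_V\rho)\,\rho .$$
Extend it to forms as a derivation. In an adapted orthonormal coframe,
$$\omega=|Z|\sum x_iy_i,\qquad \rho=\operatorname{Im}\prod(x_j+iy_j),\qquad K=|Z|^{-3}J,$$
where $Jx_i=-y_i$ and $Jy_i=x_i$. Thus $K^2=-Q$ on $\mathfrak h^*$, with $Q=|Z|^{-6}$, and $\mathrm{vol}=Q^{1/3}\theta\omega^3/6$.

**Lemma 2.** *After pulling back by inner automorphisms and setting $dt=Q^{2/3}ds$, the form $\omega$ is constant and*
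$$\dot\rho=(d\sigma)_{\rm prim},\qquad\sigma=-\tfrac13\Lambda d(K\rho)-2KF, \tag{6}$$
*where the dot denotes $d/ds$.*

*Proof.* Write $\tau=\sigma_0+\iota_X\varphi$ with $X\perp Z$ and $\iota_Z\sigma_0=0$. The term $d\iota_X\varphi$ is the action of an inner derivation, which the pull-back removes. Then $\partial_t\varphi=d\sigma_0$. So $\omega$ is constant and $\partial_t\rho=(d\sigma_0)_{\rm prim}$.

To compute $\sigma_0$, first suppose $|Z|=1$. Put $\hat\rho=\frac13J\rho$ and $\chi=\iota_X\rho$. Then
$$*\varphi=\tfrac12\omega^2+\theta\hat\rho,\qquad\chi\omega=-(\iota_X\omega)\rho,\qquad\chi\hat\rho=-(\iota_X\omega)\omega^2 .$$
The equations $d{*\varphi}=\tau\varphi$ and $\tau\wedge{*\varphi}=0$ give
$$(\sigma_0+2\chi)\omega=-d\hat\rho,\qquad(\sigma_0+\chi)\rho=F\hat\rho,\qquad(\sigma_0+\tfrac32\chi)\hat\rho=0 .$$

The third equation says that $\sigma_0+\frac32\chi$ has type $(1,1)$. The second then gives $\chi\rho=-2F\hat\rho=(JF)\rho$. Both $\chi$ and $JF$ have type $(2,0)+(0,2)$, so $\chi=JF$. The first equation now gives $\sigma_0=\sigma$.

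In general, applying this to $Z/|Z|$ gives $\sigma_0=|Z|^4\sigma$. ∎

In particular, $Q\to\infty$ as $t\to\infty$, and in Lemma 1 we have $\lim tf=\lim\log Q/\log t$.

## 5. The algebras $\mathfrak n_2,\dots,\mathfrak n_7$

We assign weights to a basis of $\mathfrak g$, and hence to forms. We choose them so that $d$ does not increase weight and every closed 3-form has weight at most $2\ell-1$, for the value of $\ell$ given below.

**For $\mathfrak n_2,\mathfrak n_3$,** let $\ell=3$. Give weight 2 to the 4-dimensional centre $\mathfrak z$ and weight 1 to a complement. Closedness gives $\varphi([\mathfrak g,\mathfrak g],\mathfrak z,\mathfrak z)=0$. Since $\dim\mathfrak z/[\mathfrak g,\mathfrak g]\le2$, we get $\varphi|_{\mathfrak z}=0$, as required.

**For $\mathfrak n_4,\dots,\mathfrak n_7$,** let $\ell=5$. There is a basis $e,u_1,u_2,v_1,v_2,z_1,z_2$, of weights $1,2,2,3,3,4,4$, whose only brackets are
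$$[e,u_1]=v_1,\quad[e,u_2]\in\mathbb Rv_2,\quad[e,v_i]=z_i,\quad[u_1,u_2]\in\operatorname{span}(z_1,z_2).$$
Evaluate $\iota_ed\varphi=0$ on $(v_1,v_2,z_i)$, $(u_1,v_1,z_2)$, $(u_2,v_2,z_1)$ and $(u_1,v_2,z_i)$. This gives
$$\varphi(v_i,z_1,z_2)=\varphi(u_i,z_1,z_2)=\varphi(v_1,v_2,z_i)=0,$$
so $\varphi$ has weight at most 9.

In both cases take $Z$ of weight $\ell-1$. Then $\omega$ has weight at most $\ell$, and $\rho$ has weight at most $2\ell-1$. The weights on $\mathfrak h$ are $(1,1,1,2,2,2)$ or $(1,2,2,3,3,4)$. By dimension count, the weight filtration is self-dual for $\omega$. We can therefore split it so that $\omega$ is homogeneous of weight $\ell$.

By (6), components of $\rho$ of weights $j_1,j_2,j_3$ contribute to $\dot\rho$ only in weights
$$j\le j_1+j_2+j_3-4\ell\le\min_i j_i-2 .$$
So the derivative of each component is a polynomial in components of strictly higher weight. By descending induction, **$\rho(s)$ is a polynomial in $s$.** In particular $s\to\infty$ as $t\to\infty$.

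Adapted frames can now be chosen semialgebraically in $s$. The structure constants, normalised so that $f=1$, are bounded semialgebraic functions of $s$, so they converge. Lemma 1 applies.

## 6. Coordinates for the remaining cases

From now on $Z$ spans the centre $\mathbb Re_7$. Let $x_i,y_i$ be a coframe of $\mathfrak h$ with $\omega=\sum x_iy_i$. Put $X_1=x_2x_3$ and $Y_1=y_2y_3$, and cyclically. For traceless $M$,
$$\Lambda\sum M_{ij}X_jY_i=\sum M_{ij}x_iy_j,\qquad\Lambda(x_{123}y_i)=X_i .$$

Every primitive 3-form can be written
$$\rho=r\,y_{123}+\sum B_{ij}x_iY_j+\sum C_{ij}y_iX_j+q\,x_{123},\qquad B,C\text{ symmetric}. \tag{7}$$
If $r\ne0$, a symplectic shear of the coframe removes $B$.

Suppose $r=-1$ and $B=0$. Put $A=\operatorname{adj}C$ and $\kappa=-q/2$. The definition of $K$ gives
$$Kx=\kappa x-Cy,\qquad Ky=Ax-\kappa y,\qquad Q=\det C-\kappa^2,$$
$$\tfrac13K\rho=\kappa y_{123}-\sum A_{ij}x_iY_j+\kappa\sum C_{ij}y_iX_j+(\det C-2\kappa^2)x_{123}.$$
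Positivity of $\varphi$ means that $C>0$ and $Q>0$.

In both cases below the $X_i$ are closed, and
$$dy_{123}=\sum N_{ij}X_jY_i,\qquad d\sum C_{ij}y_iX_j=x_{123}\sum w_iy_i$$
for a traceless matrix $N$ and a vector $w$. Then $F=\sum N_{ij}x_iy_j-\sum w_iX_i$. Substituting in (6) gives, modulo closed forms,
$$\sigma\equiv\Lambda d\sum A_{ij}x_iY_j+\sum b_iY_i-2\sum\varepsilon_{ijk}w_ix_j(Cy)_k,\qquad b_i=2\sum\varepsilon_{ijk}(CN)_{jk}. \tag{8}$$

Finally, for symmetric $U$, the infinitesimal shear $x\mapsto0$, $y\mapsto Ux$ acts by
$$\rho\mapsto-\sum U_{ij}x_iY_j+\operatorname{tr}(UC)\,x_{123}. \tag{9}$$
When the shear is a derivation of $\mathfrak h$, subtracting (9) from $\dot\rho$ changes the solution only by automorphisms of $(\mathfrak h,\omega)$. We use this to keep $B=0$.

## 7. The algebras $\mathfrak n_{10},\mathfrak n_{11},\mathfrak n_{12}$

### Normal form

The list shows that $F^3\ne0$. It also shows that $[\mathfrak h,\mathfrak h]$ is 3-dimensional and contains a central subspace of codimension at most one. Since $\omega$ is closed, the centre is $\omega$-orthogonal to $[\mathfrak h,\mathfrak h]$. Hence $[\mathfrak h,\mathfrak h]$ is abelian and Lagrangian.

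Choosing the $x_i$ to annihilate it, we get
$$dx_i=0,\qquad dy_i=(Px)_i\,y_a+(NX)_i,\qquad y_a=\sum a_jy_j .$$
The rank of $P$ is $\dim[\mathfrak h,[\mathfrak h,\mathfrak h]]$. It equals $1,2,0$ for $\mathfrak n_{10},\mathfrak n_{11},\mathfrak n_{12}$ respectively. If $P=0$, set $a=0$.

The equation $d\omega=0$ gives $P=P^T$ and $\operatorname{tr}N=0$. Unimodularity gives $Pa=0$. With $\Pi=\sum P_{ij}x_iY_j$, we have
$$dY_j=-a_j\Pi+\sum\varepsilon_{jkl}(NX)_k\,y_l .$$

If $r=0$ in (7), then $d\rho\equiv(Ba\cdot x)\Pi$ modulo the forms $x_{123}y_i$. In that case $F$ has no $yy$ terms, and its $xy$ coefficient matrix has the singular factor $P$. This contradicts $F^3\ne0$.

So, after a shear and a rescaling of the coframe, we may assume $r=-1$ and $B=0$. Then $w=\operatorname{tr}(PC)a$, and $\det N\neq0$. The equation $dF=0$ gives $NP=PN^T$ and $\operatorname{tr}N^2=0$.

After scaling $d$, the eigenvalues of $N$ are therefore
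$$(\lambda_0,\lambda_+,\lambda_-)=\pm(1,\zeta,\bar\zeta),\qquad\zeta=e^{2\pi i/3}.$$
Choose eigenvectors $v_0$ (real) and $v_+=\bar v_-$. Then
$$P=p_0v_0v_0^T+p\,v_+v_+^T+\bar p\,v_-v_-^T.$$

### The flow

Put $X_a=\sum a_iX_i$. The differentials of the three terms in (8) are, in order,
$$\big(\operatorname{tr}(PCPC)-(\operatorname{tr}PC)^2\big)y_aX_a,$$
$$-(b\cdot a)\Pi+2\sum\big[N^T(CN-N^TC)\big]_{ij}X_iy_j,$$
$$2(\operatorname{tr}PC)^2y_aX_a-(b\cdot a)\operatorname{tr}(PC)\,x_{123}.$$
The shear $U=(b\cdot a)P$ is a derivation because $Pa=0$. Subtracting it gives
$$\dot C=2N^TCN-(N^T)^2C-CN^2+H\,aa^T,\qquad\dot q=-2(b\cdot a)\operatorname{tr}(PC),$$
where $H=(\operatorname{tr}PC)^2+\operatorname{tr}(PCPC)$.

Put $c_{ij}=v_i^TCv_j$ and $\alpha_i=a\cdot v_i$. Then $c_{00},c_{+-}>0$, and
$$\dot c_{ij}=-(\lambda_i-\lambda_j)^2c_{ij}+H\alpha_i\alpha_j .$$
The coefficient $-(\lambda_i-\lambda_j)^2$ equals $3$ for $c_{+-}$ and $3\zeta$ for $c_{0+}$. Also, $b\cdot a$ is a constant linear combination of $\alpha_0c_{+-}$, $\alpha_+c_{0-}$ and $\alpha_-c_{0+}$.

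* **Rank $P\le1$.** Here $p=\alpha_0=0$. So $c_{00}$ and $H\ge0$ are constant. It follows that $c_{+-}\sim\gamma e^{3s}$ with $\gamma>0$, that $c_{++}=O(s)$, and that $c_{0+}$ decays exponentially. Hence $q$ is bounded.
* **Rank $P=2$.** Here $p_0=\alpha_\pm=0$ and $p\alpha_0\ne0$. So $c_{++}$ and $\operatorname{tr}PC$ are constant, $c_{+-}=\gamma e^{3s}$, and $c_{0+}$ decays. Since $H=2|p|^2c_{+-}^2+\text{const}$, we get $c_{00}\sim\frac13|p|^2\alpha_0^2c_{+-}^2$. Also $q=O(e^{3s})$.

In both cases the solution exists for all $s\geq 0$, so $s\to\infty$ as $t\to\infty$.

### The limit

Let $E$ act by $c_{+-}^{-1}$ on $v_0$ and by $(c_{00}c_{+-})^{-1/2}$ on $v_\pm$. Pass to the coframe
$$\tilde y=Ey,\qquad\tilde x=(\det E)^{1/2}E^{-T}x,$$
and rescale $\omega$ and $\rho$ to restore the normal form. The matrix $N$ is unchanged, and
$$\tilde c_{00}=\tilde c_{+-}=1,\qquad\tilde c_{++}=\frac{c_{++}}{c_{+-}},\qquad\tilde c_{0+}=\frac{c_{0+}}{\sqrt{c_{00}c_{+-}}},\qquad\tilde q=\frac q{c_{+-}\sqrt{c_{00}}}.$$
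The last three quantities tend to zero.

In rank one, $P\otimes a$ is multiplied by $c_{00}/\sqrt{c_{+-}}$, which tends to zero. In rank two it is multiplied by $c_{+-}/\sqrt{c_{00}}$, which has a positive limit.

So the rescaled data converge to a positive structure with $F^3\ne0$, and Lemma 1 applies. By the list, the limit algebra is $\mathfrak n_{12}$ in rank at most one, and $\mathfrak n_{11}$ in rank two. Since $Q$ is asymptotic to an exponential in $s$, we have $t\asymp Q^{2/3}$. Therefore $tf\to3/2$.

## 8. The algebras $\mathfrak n_8,\mathfrak n_9$

### Normal form

Here $\mathfrak h=(0,0,12,13,23,15+24)$. A basis of $H^2(\mathfrak h)$ is
$$e^{26}-e^{35},\qquad e^{14},\qquad e^{25},\qquad e^{16}+e^{34}.$$
All forms in the class $[\omega]$ are nondegenerate, so the orbits of the inner automorphism group in this class are open. The action is therefore transitive, and we may assume that $\omega$ is a combination of these four forms.

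Use the bigrading with $\deg e^1=(1,0)$ and $\deg e^2=(0,1)$. The form $(e^{16}+e^{34}+\epsilon e^{25})\,\omega$ is exact.

* There are no 3-forms of degree $(6,4)$. So the coefficient of $e^{16}+e^{34}$ in $\omega$ vanishes.
* The exact 4-forms of degree $(4,5)$ are the multiples of $de^{356}=e^{1256}-e^{2345}$, whereas $(e^{16}+e^{34})e^{25}=e^{1256}+e^{2345}$. So the coefficient of $e^{25}$ vanishes too.

A diagonal automorphism and a rescaling of $Z$ now give $\omega=\sum x_iy_i$, where
$$(x_1,x_2,x_3,y_1,y_2,y_3)=(e^2,e^1,-e^3,-e^6,-e^4,-e^5).$$
The structure equations are the case $\nu=0$ of
$$dx_1=dx_2=0,\quad dx_3=X_3,\quad dy_1=x_2y_3+x_1y_2+\nu X_3,\quad dy_2=X_1,\quad dy_3=-X_2. \tag{10}$$

For any $\nu$, these give $dy_{123}=\nu X_3Y_1+X_1Y_2-X_2Y_3$. Modulo the forms $x_{123}y_i$, they also give
$$d\sum B_{ij}x_iY_j\equiv(2B_{13}-B_{22})X_3Y_1+B_{23}(X_3Y_2+X_2Y_1)+B_{33}(X_3Y_3-X_1Y_1).$$

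The class of $F$ shows that $F$ has a nonzero $x_2y_1$ coefficient and no $x_3y_3$ term. Hence $r\ne0$ and $B_{33}=0$ in (7). The remaining diagonal automorphisms, $(e^1,e^2)\mapsto(\lambda^2e^1,\lambda e^2)$ with $Z$ rescaled, multiply $r$ by $\lambda^{15}$. So we may take $r=-1$.

Replace $y$ by $y-Bx$. Then replace $(x_3,y_1)$ by $(x_3+B_{23}x_1,\ y_1-B_{23}y_3)$. This achieves $B=0$, with structure equations (10) for some constant $\nu$.

### The flow

Put
$$u=C_{11},\qquad p=C_{22}+C_{13},\qquad m=C_{33}+\nu C_{12}.$$
In (8) we have $w=(0,u,C_{12})$ and $b=(2m,\ 2(C_{23}-\nu u),\ -2p)$. The first term of (8) equals $A_{33}(x_3y_3-x_1y_1)$ modulo closed forms. Differentiating,
$$\begin{aligned}d\sigma={}&-b_2x_1Y_1-b_3x_2Y_1-b_3y_1X_1-b_2y_1X_2-2u^2y_1X_3\\
&+(b_1+2u^2)y_2X_2+\nu b_3y_2X_3+(b_1-2u^2)y_3X_1\\
&+(2uC_{22}-4uC_{13}-\nu b_2)y_3X_3-(b_2u+b_3C_{12})x_{123}.\end{aligned}$$

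The shear whose only nonzero entries are $U_{11}=b_2$ and $U_{12}=U_{21}=b_3/2$ is a derivation of (10). Taking the primitive (that is, symmetric) part and subtracting this shear gives
$$\begin{gathered}\dot u=2p,\qquad\dot C_{22}=2m+2u^2,\qquad\dot C_{13}=m-2u^2,\\
\dot C_{12}=\nu u-C_{23},\qquad\dot C_{23}=-\nu p,\\
\dot C_{33}=2u(C_{22}-2C_{13})+2\nu\dot C_{12},\qquad\dot q=4pC_{12}+4u\dot C_{12}.\end{gathered} \tag{11}$$

In particular, $C_{23}+\nu u/2$ is constant. Put $k=C_{22}-2C_{13}+\frac94\nu^2$. For a constant $c_0$, we obtain the closed system
$$\dot u=2p,\qquad\dot p=3m,\qquad\dot m=2uk+c_0,\qquad\dot k=6u^2. \tag{12}$$

**Lemma 3.** *As $t\to\infty$, we have $u\to\infty$ and $(p/u^{3/2},\ m/u^2,\ k/u^{3/2})\to(1,1,2)$.*

*Proof.* Give $z=(u,p,m,k)$ the weights $(2,3,4,3)$, and put $\|z\|=(u^{12}+p^8+m^6+k^8)^{1/24}$. We have $C_{12}^2<uC_{22}$ and $Q\le uC_{22}C_{33}$. Since $Q\to\infty$, it follows that $\|z\|\to\infty$.

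Project $z$ to the sphere $\|z\|=1$ by weighted dilations, and use the time $\int\|z\|\,ds$. This time tends to infinity, because $\log\|z\|$ has bounded derivative with respect to it. The contribution of $c_0$ to the projected equation tends to zero. So the limit set $\Sigma$ is compact and invariant under the projection of (12) with $c_0=0$.

Positivity of $C$, together with $C_{12}=O(\|z\|^{5/2})$, shows that on $\Sigma$
$$u\ge0,\qquad m\ge0,\qquad2p+k\ge0,\qquad(p-k)^2\le9um. \tag{13}$$

Consider the solution of (12), with $c_0=0$, starting at a point of $\Sigma$. It satisfies (13) throughout its existence, so $p$ and $k$ are non-decreasing. Since $2p+k\ge0$, both are bounded for $s\le0$. Hence the solution exists on $(-\infty,0]$, and $u^2$ and $m$ are integrable there.

Let $s\to-\infty$. Since $\dot u$ is bounded, $u\to0$, and therefore $p\to0$. The last inequality of (13) then gives $k\to0$. So $p,k\ge0$, the function $m$ is monotone, and $m\to0$.

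The first integral $6um-2p^2-k^2$ therefore vanishes on $\Sigma$. Moreover $u,p>0$ on $\Sigma$, since otherwise monotonicity would force $z\equiv0$.

Thus $\xi=p/u^{3/2}$ and $\eta=k/u^{3/2}$ identify $\Sigma$ with a compact invariant subset of the half-plane $\xi>0$. In the time $\int u^{1/2}ds$, the flow there is
$$\xi'=\tfrac12\eta^2-2\xi^2,\qquad\eta'=6-3\xi\eta .$$
The divergence is $-7\xi<0$, so there is no periodic orbit. The only equilibrium is $(1,2)$. Its Jacobian has trace $-7$ and determinant $24$, so it is a sink.

By the Poincaré–Bendixson theorem, the backward limit set of each point of $\Sigma$ contains this sink. That is possible only for the sink itself. Hence $\Sigma$ is this single point, and the lemma follows. ∎

Now $\dot u\sim2u^{3/2}$. Integrating (11) with respect to $u$ gives
$$C_{23}=O(u),\qquad C_{12}=O(u^{1/2}),\qquad q=O(u^{3/2}).$$

Put $\lambda=u^{1/4}$, $\tilde x_i=\lambda^{-i}x_i$ and $\tilde y_i=\lambda^{i-7}y_i$. After rescaling $\omega$ and $\rho$, the data become $\lambda^{-2-i-j}C_{ij}$, $\lambda^{-9}q$ and $\lambda^{-3}\nu$. They converge to
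$$C=\begin{pmatrix}1&0&-\frac13\\0&\frac43&0\\-\frac13&0&1\end{pmatrix},\qquad q=\nu=0 .$$
This is a positive structure on $\mathfrak n_8$, and Lemma 1 applies. Finally, $Q\asymp u^{9/2}$ and $t=\int Q^{2/3}ds\asymp u^{5/2}$, so $tf\to9/5$. This completes the proof of Theorem C. ∎

## 9. Proof of Corollary D

Existence for $i\le7$ is proved in [N]. For $i=8,11,12$, take the limits in Theorem C.

Conversely, suppose $\Delta\varphi=c\varphi+\mathcal L_X\varphi$ on a nilpotent group $G$, with $X$ complete. If $\mathcal L_Y\varphi=0$, then
$$\mathcal L_{[Y,X]}\varphi=\mathcal L_Y(\Delta\varphi-c\varphi)=0.$$
So the flow of $X$ normalises the identity component of $\operatorname{Aut}(G,\varphi)$.

By Wilson's theorem [W], the left translations form a normal subgroup of the isometry group, and are its only transitive connected nilpotent subgroup. The flow of $X$ therefore normalises them, and so consists of automorphisms of $G$ composed with translations.

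The self-similar solution is thus left-invariant, and it is constant up to automorphisms and scaling. Its limit in Theorem C lies on the same Lie algebra. The table excludes this for $\mathfrak n_9$ and $\mathfrak n_{10}$. ∎
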